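\documentclass[aps,prx,reprint,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Stability of the Petz transpose map under approximate consistency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rule that reverses every quantum channel relative to a prior must be the Petz transpose map if it is involutive, is compatible with sequential and parallel composition, and inverts unitaries. This characterisation is silent about rules that satisfy the four identities only approximately. Here we prove that it survives errors of constant size. A rule that violates each identity by at most $\eps$ lies within $12\eps$ of the Petz map, for all priors and all finite dimensions, both on average over the prior and in diamond distance. For small errors, the distance is governed by parallel composition alone: it is at most $(2+o(1))$ times the error in that identity, and the coefficient $2$ is optimal. The errors in the other three identities may even approach their largest possible value. No continuity or linearity is assumed. The proof uses the quantum de Finetti theorem to extract an exactly consistent rule from the reversals of many copies of a channel. Consequently, no substantially different quantum Bayes' rule can be obtained by tolerating a small inconsistency.
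\end{abstract}
\maketitle

\emph{Introduction.}
Bayes' rule can be justified by showing that every other way of reasoning from effects to causes is inconsistent. The strength of such a justification depends on how large the inconsistency is. If a very different rule violated the requirements only by an arbitrarily small amount, their exact form would be doing all the work. This is the stability question raised by Ulam and first answered, for additive functions, by Hyers~\cite{Hyers}: must an approximate solution of a functional equation be close to an exact one?

For quantum theory, consistency requirements on retrodiction were formulated by Parzygnat and Buscemi~\cite{PB}. Surace, Li and Buscemi proved that, on full matrix algebras, they are satisfied only by the Petz transpose map~\cite{SLB,Petz}. Ono and Umekawa extended this to direct sums of matrix algebras, and showed that the same requirements, together with local tomography, single out quantum theory itself~\cite{OU}. All these results assume exact identities. Moreover, the proof in Ref.~\cite{SLB} cancels a map that shrinks traceless operators by a factor at least as large as the inverse of the smallest eigenvalue of the prior. A perturbation of that argument therefore deteriorates with the size of the system.

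Here we prove a stability theorem with no dependence on the dimension or on the prior. It gives a linear error bound with the optimal leading coefficient, and shows that three of the four requirements are needed only in a very weak form. The exact theorem of Ref.~\cite{SLB} is its zero-error case, and is also an ingredient of the proof. The main text explains the mechanism, and the Supplemental Material contains the proofs.

\

\emph{Approximate consistency of retrodiction.}
For full-rank states $\pi$ and $\sigma$ on finite-dimensional systems, $\Ch(\pi,\sigma)$ is the set of channels taking $\pi$ to $\sigma$. As in Ref.~\cite{SLB}, a \emph{retrodiction assignment} is a family of maps $\cR:\Ch(\pi,\sigma)\to\Ch(\sigma,\pi)$, one for each pair of reference states. These maps are otherwise arbitrary. The Petz assignment is
\begin{equation}
\cP[\Phi](X)=\sqrt\pi\,\Phi^\dagger\!\left(\sigma^{-1/2}X\sigma^{-1/2}\right)\sqrt\pi .
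\end{equation}

We compare channels in two ways. Let $T(\alpha,\beta)=\frac12\|\alpha-\beta\|_1$, let $|\pi\rangle=\sum_i|i\rangle\otimes\sqrt\pi|i\rangle$, and let $J(\Phi)=(\id\otimes\Phi)(|\pi\rangle\langle\pi|)$ be the bipartite state representing $\Phi$ and its prior~\cite{Leifer,BBS}. For $\Phi,\Psi\in\Ch(\pi,\sigma)$, set
\begin{equation}
\begin{split}
d(\Phi,\Psi)&=T\bigl(J(\Phi),J(\Psi)\bigr),\\
d_\diamond(\Phi,\Psi)&=\tfrac12\|\Phi-\Psi\|_\diamond .
\end{split}
\end{equation}
The first distance weights inputs according to the prior, while the second refers to the worst input. They satisfy $d\le d_\diamond\le1$.

Each consistency requirement now has a \emph{defect}. The suprema below run over all systems, reference states and channels.

\emph{(i) Involutivity.}
\[\eps_1=\sup d\bigl(\cR[\cR[\Phi]],\Phi\bigr).\]

\emph{(ii) Sequential composition.}
\[\eps_2=\sup d\bigl(\cR[\Psi\circ\Phi],\cR[\Phi]\circ\cR[\Psi]\bigr).\]

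\emph{(iii) Parallel composition.}
\[\eps_3=\sup d\bigl(\cR[\Phi\otimes\Psi],\cR[\Phi]\otimes\cR[\Psi]\bigr).\]

\emph{(iv) Unitary inversion.}
\[\eps_4=\sup d\bigl(\cR[\Ad_U],\Ad_{U^\dagger}\bigr).\]

The requirements of Refs.~\cite{PB,SLB} state that these four numbers vanish. We write $\eps_3^\diamond$ for the third defect measured with $d_\diamond$. For a particular channel, $\delta_n(\Phi)$ denotes the parallel defect among at most $n$ of its copies:
\begin{equation}
\delta_n(\Phi)=\max_{a+b\le n}d\bigl(\cR[\Phi^{\otimes(a+b)}],\cR[\Phi^{\otimes a}]\otimes\cR[\Phi^{\otimes b}]\bigr).
\end{equation}

\begin{theorem}[Stability of Petz retrodiction]\label{thm:main}
Let $\cR$ be a retrodiction assignment for which one of the following holds:
\begin{enumerate}
\item[(a)] $\eps_2,\eps_3,\eps_4\le1/12$ and $\eps_1<1/2$;
\item[(b)] $\eps_3\le1/250$ and $\eps_1,\eps_2,\eps_4<1-10\eps_3$.
\end{enumerate}
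Then, for every prior, every channel $\Phi$ and every $n\ge2$,
\begin{align}
d(\cR[\Phi],\cP[\Phi])&\le\frac{2\eps_3}{1-3\eps_3},\label{eq:avg}\\
d_\diamond(\cR[\Phi],\cP[\Phi])&\le\frac{2\eps_3^\diamond}{1-3\eps_3},\label{eq:dia}\\
d(\cR[\Phi],\cP[\Phi])&\le\frac{2\delta_n(\Phi)+2/\sqrt n}{1-3\eps_3}.\label{eq:local}
\end{align}
\end{theorem}

The systems may be either all full matrix algebras or all finite-dimensional $C^*$-algebras. In the second case, (iv) refers to all $*$-isomorphisms. Singular priors are covered by restriction to their supports, as in Ref.~\cite{SLB}.

Write $\Delta=\sup d(\cR[\Phi],\cP[\Phi])$ and $\eps=\max_i\eps_i$. For \emph{every} assignment, without any hypothesis, it follows that
\begin{equation}\label{eq:equiv}
\eps/3\le\Delta\le12\,\eps .
\end{equation}
Inconsistency and distance from the Petz map are therefore the same quantity, up to universal constants. The upper bound also holds in diamond distance once $\eps_3$ is replaced by $\eps_3^\diamond$.

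Notice that $\eps_1$, $\eps_2$ and $\eps_4$ do not appear in the bounds of Theorem~\ref{thm:main}. They serve only to identify which exact assignment is being approximated. Equation~\eqref{eq:local} goes further: once an assignment is roughly consistent, its accuracy on a given channel is certified by copies of that channel alone, and the number of copies needed does not depend on the dimension.

\

\emph{From many copies to one.}
Fix $\Phi$ and consider the states $\omega_n=J(\cR[\Phi^{\otimes n}])$. Permuting the copies is a unitary operation that leaves $\Phi^{\otimes n}$ unchanged. By (ii) and (iv), $\omega_n$ is therefore nearly symmetric, with an error independent of $n$. The quantum de Finetti theorem~\cite{Stormer,HM} then gives a single probability measure $\mu$ such that every $\omega_k$ is close to $\int\tau^{\otimes k}d\mu(\tau)$.

Parallel composition constrains this measure. The two halves of a long symmetric sequence reveal the same $\tau$, whereas the halves of $\omega_n\otimes\omega_n$ reveal two independent samples from $\mu$. The two situations can be nearly indistinguishable only if independent samples usually coincide. Hence most of the weight of $\mu$ sits on a single point. This point represents a channel, which we call $\cR_\infty[\Phi]$, and $\cR[\Phi^{\otimes k}]$ stays a bounded distance from $\cR_\infty[\Phi]^{\otimes k}$ for all $k$.

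To sharpen this estimate, we separate one copy from all the others. This takes two cuts, and so costs at most $2\eps_3$. The remaining copies are then unable to predict the outcome of a test on the separated one. On the other hand, their empirical average usually reveals the value dictated by $\cR_\infty[\Phi]$. These two facts are compatible only if $\cR[\Phi]$ nearly has that value too.

\

\emph{Stability without involutivity.}
Distinct channels become perfectly distinguishable when many copies are available. An identity that $\cR_\infty$ satisfies on all tensor powers, with an error bounded away from one, must therefore be exact. This yields the following intermediate result.

\begin{prop}[Stability without involutivity]\label{prop:noinv}
Assume (a) or (b), omitting the condition on $\eps_1$. There is exactly one assignment $\cR_\infty$ that satisfies (ii)--(iv) exactly and obeys $d(\cR[\Phi],\cR_\infty[\Phi])\le1/2$ for all $\Phi$. Equations~\eqref{eq:avg}--\eqref{eq:local} hold with $\cR_\infty$ in place of $\cP$.
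\end{prop}

On full matrix algebras, $\cR_\infty$ is one of the doubly rotated Petz assignments classified in Ref.~\cite{SLB}. These preserve the distance $d$. Approximate involutivity can thus be passed from $\cR$ to $\cR_\infty$, although $\cR$ itself may be discontinuous. It then becomes exact, and the rotations disappear.

\

\emph{Optimality and bounded dimension.}
Three features of Theorem~\ref{thm:main} cannot be improved.

\begin{prop}[Optimality]\label{prop:opt}
The coefficient $2$ in Eqs.~\eqref{eq:avg} and~\eqref{eq:dia} cannot be lowered, even as all defects tend to zero. The term $2/\sqrt n$ in Eq.~\eqref{eq:local} cannot be replaced by $o(1/\sqrt n)$. For $\eps_3=0$, the strict inequality in (b) cannot be made non-strict.
\end{prop}

The hypotheses of the theorem concern arbitrarily large systems. For any given channel and accuracy, however, systems of bounded size are enough.

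\begin{prop}[Bounded dimension]\label{prop:finite}
Fix $0\le\eps\le1/60$, $\eta>0$, and a channel $\Phi\in\Ch(\pi,\sigma)$ between full matrix algebras. There is an integer $N$ with the following property. If an assignment is defined on systems of dimension at most $N$, and satisfies (i)--(iv) within $\eps$ whenever all systems involved have dimension at most $N$, then $d(\cR[\Phi],\cP[\Phi])\le2\eps/(1-3\eps)+\eta$.
\end{prop}

\

\emph{The case of measurements.}
Let $\mathcal M(X)=\sum_x\Tr[E_xX]\,|x\rangle\langle x|$ be a measurement with $p_x=\Tr[\pi E_x]>0$. An assignment infers the state $\widetilde\pi_x=\cR[\mathcal M](|x\rangle\langle x|)$ from the outcome $x$, while the quantum Bayes' rule~\cite{KTB} gives $\pi_x=\sqrt\pi E_x\sqrt\pi/p_x$. Under (a) or (b), measuring the reference system in Eq.~\eqref{eq:avg} and using the input $|x\rangle$ in Eq.~\eqref{eq:dia} give
\begin{equation}
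\begin{split}
\sum_xp_x\,T(\widetilde\pi_x,\pi_x)&\le\frac{2\eps_3}{1-3\eps_3},\\
\max_xT(\widetilde\pi_x,\pi_x)&\le\frac{2\eps_3^\diamond}{1-3\eps_3}.
\end{split}
\end{equation}
The second bound applies to every outcome, however improbable.

\

\emph{Discussion.}
The axiomatic justification of the Petz map does not rest on the infinite precision of its axioms. By Eq.~\eqref{eq:equiv}, a proposed rule that departs from the Petz map by a given amount on even one channel violates one of the requirements by a comparable amount, possibly on a larger system.

Some questions remain open. Our proof of Proposition~\ref{prop:finite} uses compactness and gives no explicit value of $N$. We have not optimised the numerical thresholds in (a) and (b), and we have kept the reversal of the reference transition exact, as part of the definition of an assignment. We also make no claim about infinite-dimensional algebras, for which exact uniqueness is conjectured in Ref.~\cite{KP}. In finite dimensions, a nearly consistent rule of retrodiction is necessarily close to the Petz transpose map.

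\clearpage
\onecolumngrid
\appendix*

\section*{Stability of Petz retrodiction: Complete Proof}

A composite system is specified by the ordered list of its factors, with one-dimensional factors omitted, and carries the product basis. This convention matters only for the first example in the proof of Proposition~\ref{prop:opt}. We use three known results.

\begin{enumerate}
\item[(K1)] The assignment $\cP$ satisfies (i)--(iv) exactly on all finite-dimensional $C^*$-algebras~\cite{PB}.
\item[(K2)] On full matrix algebras, an assignment satisfying (ii)--(iv) exactly has the form $\Phi\mapsto M_\pi\circ\cP[\Phi]\circ M_\sigma^{-1}$, where each $M_\rho$ is a unitary channel fixing $\rho$. If the assignment also satisfies (i) exactly, it equals $\cP$~\cite[Proposition~1 and Theorem~1]{SLB}.
\item[(K3)] Let $\nu_k$, $k\ge1$, be permutation-invariant states on $\mathcal K^{\otimes k}$, with $\mathcal K$ finite-dimensional, such that $\nu_k$ is a marginal of $\nu_{k+1}$. Then $\nu_k=\int\tau^{\otimes k}d\mu(\tau)$ for all $k$, where $\mu$ is a probability measure on the states of $\mathcal K$~\cite{Stormer,HM}.
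\end{enumerate}

We also need four elementary properties of the distances.

\begin{enumerate}
\item[(D1)] The map $J$ is a bijection from $\Ch(\pi,\sigma)$ onto the states with marginals $\pi^{\mathsf T}$ and $\sigma$, and it respects tensor products. Both $d$ and $d_\diamond$ are unchanged when the two channels are tensored with the same channel.
\item[(D2)] Composing both channels on either side with a channel that has matching reference states cannot increase $d$. For a later channel, this is monotonicity of $T$. For an earlier channel $\Gamma\in\Ch(\pi',\pi)$, the state $J(\Gamma)$ extends $\pi$. It therefore arises from $|\pi\rangle$ by a channel on the reference system, and monotonicity applies again.
\item[(D3)] The assignment $\cP$ preserves $d$. Indeed,
\[
\Tr[J(\cP[\Phi])(Y^{\mathsf T}\otimes X)]=\Tr[\sqrt\pi\,\Phi^\dagger(Y)\sqrt\pi\,X]=\Tr[J(\Phi)(X^{\mathsf T}\otimes Y)],
\]
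so $J(\cP[\Phi])$ is the full transpose of $J(\Phi)$ with its factors exchanged.
\item[(D4)] If $\sup_kT(\alpha^{\otimes k},\beta^{\otimes k})<1$, then $\alpha=\beta$. This follows from the law of large numbers. By (D1), the same holds for channels and the distance $d$.
\end{enumerate}

\noindent\emph{Remark (direct sums).} A finite-dimensional $C^*$-algebra is a block-diagonal subalgebra of a full matrix algebra. Let $\iota$ be the inclusion and $E$ the pinching onto the blocks, so that $E\circ\iota=\id$. For a channel $\Phi$ between such algebras, we evaluate $J$, $d$ and $d_\diamond$ on $\iota\circ\Phi\circ E$. This identification respects both compositions and commutes with $\cP$, so it preserves all the metric properties above.

\subsection*{Proof of Theorem~\ref{thm:main} and Proposition~\ref{prop:noinv}}

We first reduce case (b) to small defects. We then construct $\cR_\infty$, estimate its distance from $\cR$, and show that it satisfies (ii)--(iv) exactly. This proves Proposition~\ref{prop:noinv}. Involutivity enters only in Step~5, and Step~6 completes the argument for direct sums.

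\subsubsection*{Step 1. Reduce large defects to small ones.}

Let $f(u)=u(1-u^2)$. We claim that any two states with $T(\alpha,\beta)=u$ satisfy
\begin{equation}\label{eq:three}
T(\alpha^{\otimes3},\beta^{\otimes3})\ge u+f(u)/3 .
\end{equation}
An optimal binary test accepts the two states with probabilities $\frac12+y\pm\frac u2$. After relabelling its outcomes, we may assume $y\ge0$. Apply this test to three copies, and put $w=1-u^2$. For the events ``all three accept'' and ``at least two accept'', the probabilities under the two states differ by
\[
u\bigl(1+3y+3y^2-w/4\bigr)\qquad\text{and}\qquad u\bigl(1+w/2-6y^2\bigr),
\]
respectively. If $y^2\le w/36$, the second difference is at least $u(1+w/3)$. Otherwise $y\ge\sqrt w/6\ge w/6$, so $y+y^2\ge7w/36$, and the first difference is at least $u(1+w/3)$. This proves \eqref{eq:three}.

Now let $u=d(\cR[\Psi\circ\Phi],\cR[\Phi]\circ\cR[\Psi])$. For any channel $\Xi$, we have $d(\cR[\Xi^{\otimes3}],\cR[\Xi]^{\otimes3})\le2\eps_3$. We use this for $\Xi=\Phi$, $\Psi$ and $\Psi\circ\Phi$ in the sequential requirement for $\Psi^{\otimes3}\circ\Phi^{\otimes3}$. Together with \eqref{eq:three}, this gives
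\[
u+f(u)/3\le\eps_2+6\eps_3 .
\]
Letting $u$ approach its supremum yields $f(\eps_2)\le18\eps_3$. The same argument for three copies of a unitary channel yields $f(\eps_4)\le6\eps_3$.

In case (b), we have $f(1/12)>18/250\ge18\eps_3$ and
\[
f(1-10\eps_3)=10\eps_3(1-10\eps_3)(2-10\eps_3)\ge18\eps_3 .
\]
By concavity, $f(u)>18\eps_3$ whenever $1/12\le u<1-10\eps_3$. Hence $\eps_2,\eps_4<1/12$. In both cases we may therefore assume
\begin{equation}\label{eq:small}
\eps_2,\eps_3,\eps_4\le1/12 .
\end{equation}

\subsubsection*{Step 2. Extract a single-copy channel from the tensor powers.}

Fix $\Phi\in\Ch(\pi,\sigma)$, and write $\Theta_n=\cR[\Phi^{\otimes n}]$ and $\omega_n=J(\Theta_n)$. Then
\begin{equation}\label{eq:cut}
T(\omega_{a+b},\omega_a\otimes\omega_b)\le\eps_3 .
\end{equation}
Let $W_A$ and $W_B$ be the channels implementing the same permutation of the $n$ inputs and of the $n$ outputs of $\Phi^{\otimes n}$. They satisfy $W_B\circ\Phi^{\otimes n}=\Phi^{\otimes n}\circ W_A$. By (D2), the reverse of this composite lies within $\eps_2+\eps_4$ of both $\Theta_n\circ W_B^{-1}$ and $W_A^{-1}\circ\Theta_n$. Every permutation therefore moves $\omega_n$ by at most $2\eps_2+2\eps_4$. By convexity, the same bound holds for $T(\overline\omega_n,\omega_n)$, where $\overline\omega_n$ is the average of $\omega_n$ over all permutations. Put
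\[
\gamma=2\eps_2+2\eps_4+\eps_3\le5/12 .
\]

By a diagonal argument, there is a subsequence along which, for every $k$, the $k$-site marginals of $\overline\omega_n$ and of $\overline\omega_{2n}$ converge. Call their limits $\nu_k$ and $\nu'_k$. Both families satisfy the hypotheses of (K3), and we denote the corresponding measures by $\mu$ and $\mu'$. Taking marginals in \eqref{eq:cut} gives
\begin{equation}\label{eq:nu}
T(\nu_k,\omega_k)\le\gamma .
\end{equation}
Moreover, $T(\omega_n\otimes\omega_n,\overline\omega_{2n})\le\gamma$. Symmetrise each half, which leaves $\overline\omega_{2n}$ unchanged, and retain $k$ sites from each half. In the limit, we obtain
\begin{equation}\label{eq:halves}
T(\nu_k\otimes\nu_k,\nu'_{2k})\le\gamma .
\end{equation}

Perform an informationally complete measurement on each of these $2k$ sites. Let $p(\tau)$ be its outcome distribution in the state $\tau$, and let $v,v'$ be the frequency vectors of the two halves. As $k\to\infty$, under $\nu'_{2k}$ the difference $v-v'$ tends to zero in probability. Under $\nu_k\otimes\nu_k$, the pair $(v,v')$ converges in law to $(p(\tau),p(\tau'))$, where $\tau$ and $\tau'$ are independent samples from $\mu$. Apply \eqref{eq:halves} to the function $\max\{0,1-|v-v'|/\theta\}$, and let first $k\to\infty$ and then $\theta\to0$. Since $p$ is injective, this gives
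\[
\sum_\tau\mu(\{\tau\})^2=\Pr[\tau=\tau']\ge1-\gamma\ge7/12 .
\]

Let $\tau$ now denote the heaviest atom of $\mu$, and let $m$ be its weight. The sum above is at most $m$, so $m>1/2$. It is also at most $m^2+(1-m)^2$, which does not exceed $5/9<7/12$ for $m\in[1/2,2/3]$. Hence $m>2/3$. Combining this with \eqref{eq:nu}, we find
\begin{equation}\label{eq:crude}
c\coloneqq\sup_kT(\omega_k,\tau^{\otimes k})\le\frac5{12}+\frac13=\frac34 .
\end{equation}

The two marginals of $\omega_k$ are exactly $(\sigma^{\mathsf T})^{\otimes k}$ and $\pi^{\otimes k}$. By \eqref{eq:crude} and (D4), those of $\tau$ are $\sigma^{\mathsf T}$ and $\pi$. Thus $\tau=J(\Theta)$ for a channel $\Theta\in\Ch(\sigma,\pi)$, and we define $\cR_\infty[\Phi]=\Theta$. For direct sums, $\Theta$ is at first a channel between the surrounding matrix algebras. We check in Step~3 that it comes from a channel between the subalgebras.

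\subsubsection*{Step 3. Bound the error by the parallel defect.}

The following lemma turns the rough many-copy estimate \eqref{eq:crude} into a sharp single-copy estimate.

\begin{lemma}\label{lem:one}
Let $\Theta\in\Ch(\sigma,\pi)$ and $\Theta_k\in\Ch(\sigma^{\otimes k},\pi^{\otimes k})$ for $1\le k\le n$, with $d(\Theta_n,\Theta^{\otimes n})\le c$. Let $d_*$ be either $d$ or $d_\diamond$, and suppose that $d_*(\Theta_{a+b},\Theta_a\otimes\Theta_b)\le\delta$ whenever $a+b\le n$. Then
\[
(1-c)\,d_*(\Theta_1,\Theta)\le2\delta+\frac{2}{s\sqrt n},
\]
where $s=1$ for $d$, and $s$ is the smallest eigenvalue of $\sigma$ for $d_\diamond$.
\end{lemma}

\begin{proof}
Choose a pure bipartite input $|\varphi\rangle$ and an effect $O$ that attain $x\coloneqq d_*(\Theta_1,\Theta)$. Thus $O$ occurs with probability $q$ after $\Theta_1$, and with probability $q+x$ after $\Theta$. There is a contraction $K$ on the reference system with $K|\sigma\rangle=\sqrt s\,|\varphi\rangle$. For $d$, take $|\varphi\rangle=|\sigma\rangle$ and $K=\mathbb I$. For $d_\diamond$, write $|\varphi\rangle=\sum_iC|i\rangle\otimes|i\rangle$, where $\|C\|\le1$, and take $K=\sqrt s\,C(\sigma^{\mathsf T})^{-1/2}$.

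Define a random variable $Y$ by the measurement with effects
\[
K^\dagger OK,\qquad K^\dagger(\mathbb I-O)K,\qquad\mathbb I-K^\dagger K,
\]
to which we assign the values $1-q$, $-q$ and $0$, respectively. Its mean is $0$ in the state $J(\Theta_1)$, and $sx$ in the state $J(\Theta)$. Measure every site of $J(\Theta_n)$, and call the results $Y_1,\dots,Y_n$.

Fix a site $i$, and let $g\in[0,1]$ be any function of the results at the other sites. We claim that
\begin{equation}\label{eq:stein}
\mathbb E[Y_i\,g]\le2\delta s .
\end{equation}
The channel $\Theta_n$ is within $d_*$-distance $2\delta$ of $\Theta_{i-1}\otimes\Theta_1\otimes\Theta_{n-i}$, where empty factors are omitted. For this product channel, the expectation vanishes by independence. For either channel, the expectation equals $s$ times the mean of a variable with values in $[-q,1-q]$, in the experiment that has input $|\varphi\rangle$ at site $i$ and $|\sigma\rangle$ at all other sites. That interval has length one, so the two means differ by at most $2\delta$. This proves \eqref{eq:stein}.

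Let $S=\frac1n\sum_iY_i$, and let $h(z)=\min\{1,\frac{\sqrt n}2z_+\}$ with $z_+=\max\{z,0\}$. Choose $g=h(S-Y_i/n)$, which differs from $h(S)$ by at most $1/(2\sqrt n)$, and average \eqref{eq:stein} over $i$. Since $z\,h(z)\ge z_+-1/(2\sqrt n)$ for all $z$, we obtain
\begin{equation}\label{eq:upper}
\mathbb E[S_+]\le2\delta s+1/\sqrt n .
\end{equation}

For a lower bound, consider $Z=\min\{S_+,sx\}$, which takes values in $[0,sx]$. In the state $J(\Theta)^{\otimes n}$, the variable $S$ has mean $sx$ and standard deviation at most $1/(2\sqrt n)$. The mean of $Z$ in that state is therefore at least $sx-1/(2\sqrt n)$. Passing to $J(\Theta_n)$ changes it by at most $c\,sx$. Hence
\[
\mathbb E[S_+]\ge(1-c)\,sx-1/(2\sqrt n),
\]
and comparison with \eqref{eq:upper} proves the lemma.
\end{proof}

Return to the channels of Step~2. For each $k$, apply the lemma to $\Theta^{\otimes k}$ and the sequence $\Theta_k,\Theta_{2k},\dots$, and let $n\to\infty$. This gives $(1-c)\,d(\Theta_k,\Theta^{\otimes k})\le2\eps_3$. Taking the supremum over $k$,
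\[
c(1-c)\le2\eps_3\le1/6 .
\]
We know that $c\le3/4$, while $u(1-u)\ge3/16>1/6$ on $[1/4,3/4]$. Therefore $c<1/4$, and so $c\le8\eps_3/3$. In particular, for all $\Phi$ and $k$,
\begin{equation}\label{eq:uniform}
d\bigl(\cR[\Phi^{\otimes k}],\cR_\infty[\Phi]^{\otimes k}\bigr)\le3\eps_3\le1/4 .
\end{equation}
Applying the lemma once more, now with $c=3\eps_3$, gives Eq.~\eqref{eq:local} with $\cR_\infty$ in place of $\cP$. Letting $n\to\infty$ in its two versions gives Eqs.~\eqref{eq:avg} and~\eqref{eq:dia}, with the same replacement.

By (D4), the channel $\cR_\infty[\Phi]$ is determined by \eqref{eq:uniform}. This has two consequences. First,
\begin{equation}\label{eq:powers}
\cR_\infty[\Phi^{\otimes k}]=\cR_\infty[\Phi]^{\otimes k}.
\end{equation}
Second, for direct sums, pinching the input and output of $\Theta$ preserves \eqref{eq:uniform}, by (D2). It therefore leaves $\Theta$ unchanged, so $\Theta$ is a channel between the given subalgebras.

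\subsubsection*{Step 4. Make the composition requirements exact.}

Apply (ii) to $\Psi^{\otimes k}\circ\Phi^{\otimes k}$, and use \eqref{eq:uniform} three times. For every $k$, we obtain
\[
d\bigl(\cR_\infty[\Psi\circ\Phi]^{\otimes k},(\cR_\infty[\Phi]\circ\cR_\infty[\Psi])^{\otimes k}\bigr)\le\eps_2+\tfrac34<1 .
\]
By (D4), $\cR_\infty$ satisfies (ii) exactly. Likewise, the $k$th powers of $\cR_\infty[\Ad_U]$ and $\Ad_{U^\dagger}$ are within $\eps_4+\frac14<1$ of each other, so (iv) is exact.

For parallel composition, \eqref{eq:uniform} gives
\[
d\bigl(\cR_\infty[\Phi^{\otimes k}\otimes\Psi^{\otimes k}],\cR_\infty[\Phi]^{\otimes k}\otimes\cR_\infty[\Psi]^{\otimes k}\bigr)\le\eps_3+\tfrac34<1 .
\]
Since (ii) and (iv) are now exact, $\cR_\infty$ commutes with reordering the factors. After reordering and using \eqref{eq:powers}, the two channels become the $k$th powers of $\cR_\infty[\Phi\otimes\Psi]$ and of $\cR_\infty[\Phi]\otimes\cR_\infty[\Psi]$. Hence (iii) is exact as well.

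Finally, let $\cR'$ be an exact assignment within distance $1/2$ of $\cR$. It is within $3/4$ of $\cR_\infty$ on every tensor power, and so equals $\cR_\infty$ by (D4). This completes the proof of Proposition~\ref{prop:noinv}.

\subsubsection*{Step 5. Restore involutivity.}

In this step we consider only full matrix algebras. By (K2), (D2) and (D3), the assignment $\cR_\infty$ preserves $d$. For any channel $\Xi$, the triangle inequality then gives
\begin{align*}
d(\cR_\infty[\cR_\infty[\Xi]],\Xi)
&\le d(\cR_\infty[\cR_\infty[\Xi]],\cR_\infty[\cR[\Xi]])+d(\cR_\infty[\cR[\Xi]],\cR[\cR[\Xi]])+\eps_1\\
&\le3\eps_3+3\eps_3+\eps_1 .
\end{align*}
The right-hand side is less than one in both cases (a) and (b). Take $\Xi=\Phi^{\otimes k}$. By \eqref{eq:powers} and (D4), we obtain $\cR_\infty[\cR_\infty[\Phi]]=\Phi$. Thus $\cR_\infty$ satisfies all four requirements exactly, and (K2) gives $\cR_\infty=\cP$. Theorem~\ref{thm:main} follows for full matrix algebras.

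\subsubsection*{Step 6. Include direct sums.}

Suppose that $\cR$ is defined on all finite-dimensional $C^*$-algebras, and put $F[\Phi]=\cP[\cR_\infty[\Phi]]$. The map $F$ preserves both compositions and fixes $*$-isomorphisms. By Step~5, it also fixes every channel between full matrix algebras. We show that it fixes all channels.

Let $\alpha$ be a reference state on an algebra $\mathcal A$, with inclusion $\iota$ and pinching $E$. We have $F[\iota]\circ F[E]=\iota\circ E$ and $F[E]\circ F[\iota]=\id$. Setting $N_\alpha=E\circ F[\iota]$, we deduce
\[
F[\iota]=\iota\circ N_\alpha,\qquad N_\alpha^{-1}=F[E]\circ\iota,\qquad F[E]=N_\alpha^{-1}\circ E .
\]
Thus $N_\alpha$ is a channel whose inverse is a channel, and hence a $*$-automorphism of $\mathcal A$. Since $F$ fixes $\iota\circ\Phi\circ E$, every $\Phi\in\Ch(\alpha,\beta)$ satisfies
\[
F[\Phi]=N_\beta^{-1}\circ\Phi\circ N_\alpha .
\]

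Let $\kappa$ be a full-rank qubit state. Parallel composition gives $N_{\alpha\otimes\kappa}=N_\alpha\otimes\id$. Because $F$ fixes isomorphisms, this automorphism commutes with $\Ad_{e^{itH}}$ for every Hermitian element $H$ of the joint algebra that commutes with $\alpha\otimes\kappa$. Differentiating at $t=0$ shows that $(N_\alpha\otimes\id)(H)-H$ is central. By linearity, the same holds without the assumption that $H$ is Hermitian.

Let $|a\rangle$ and $|b\rangle$ be eigenvectors of $\alpha$ in the same block, with eigenvalues $r_a$ and $r_b$. Choose $\kappa\propto\operatorname{diag}(r_b,r_a)$, so that $H=|a\rangle\langle b|\otimes|0\rangle\langle1|$ commutes with $\alpha\otimes\kappa$. Then
\[
\bigl(N_\alpha(|a\rangle\langle b|)-|a\rangle\langle b|\bigr)\otimes|0\rangle\langle1|
\]
is central, and must therefore vanish. These matrix units span $\mathcal A$, so $N_\alpha=\id$. Hence $F[\Phi]=\Phi$, and $\cR_\infty=\cP$. This completes the proof of Theorem~\ref{thm:main}.

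\medskip
We finally derive Eq.~\eqref{eq:equiv}. By (K1), (D1)--(D3) and the triangle inequality,
\[
\eps_1\le2\Delta,\qquad\eps_2\le3\Delta,\qquad\eps_3\le3\Delta,\qquad\eps_4\le\Delta ,
\]
which is the lower bound. If $\eps\le1/12$, the theorem gives $\Delta\le8\eps/3$. Otherwise $\Delta\le1<12\eps$. The same two cases, with Eq.~\eqref{eq:dia}, give the upper bound in diamond distance.

\section*{Optimality and bounded dimension: Complete Proofs}

\subsection*{Proof of Proposition~\ref{prop:opt}}

Fix a qubit with the maximally mixed prior, and consider the bit-flip channels
\[
B_y(X)=(\tfrac12+y)X+(\tfrac12-y)\,\sigma_xX\sigma_x .
\]
We call $y$ the bias. Notice that $\cP[B_0]=B_0$ and that $B_0$ is not a constant channel. Between tensor products of such channels, both $d$ and $d_\diamond$ equal the total variation distance between the distributions of flips. This follows from convexity and the orthogonality of the Bell states.

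\emph{The coefficient.} Say that $\Xi$ \emph{begins with} $B_0$ if $\Xi=B_0\otimes\Xi'$, with a prior that factorises accordingly. The channel $\Xi'$ may be the trivial one, with neither input nor output. Define \emph{ends with} in the same way.

If $\Xi_1$ and $\Xi_2$ are nontrivial, then $\Xi_1\otimes\Xi_2$ begins with $B_0$ exactly when $\Xi_1$ does. When $\Xi_1$ has both an input and an output, this follows by supplying $\Xi_2$ with its prior and discarding its output. Otherwise the first output of the product is constant, or its first input is discarded, and neither channel begins with $B_0$. The corresponding statement holds at the other end. For the same reasons, a channel that both begins and ends with $B_0$ is either $B_0$ itself or of the form $B_0\otimes\Xi''\otimes B_0$.

For $0<y\le1/72$, define $\cR[\Xi]$ by modifying $\cP[\Xi]$ as follows. Raise the bias of the first factor by $y$ if $\Xi$ begins with $B_0$, and raise the bias of the last factor by $y$ if $\Xi$ ends with $B_0$. Then $\cR[B_0]=B_{2y}$, and the largest distance from $\cP$ equals $2y$ for both $d$ and $d_\diamond$. By the lower bound in Eq.~\eqref{eq:equiv}, all four defects are at most $6y\le1/12$.

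The channels $\cR[\Xi_1\otimes\Xi_2]$ and $\cR[\Xi_1]\otimes\cR[\Xi_2]$ can differ only at the two factors next to the cut. There, biases $b_1,b_2\in\{0,y\}$ may be raised by $y$. Raising one of them gives distance $y$. Raising both increases only the probability of no flip, by $y(1+b_1+b_2+y)$. Therefore
\[
\eps_3\le\eps_3^\diamond\le y+3y^2 .
\]
Since the distance from $\cP$ is $2y$, letting $y\to0$ excludes every coefficient smaller than $2$.

\emph{The rate.} Fix $n$, and put $y=1/(40\sqrt n)$. Let $\cR[B_0^{\otimes k}]=B_y^{\otimes k}$ for $k\le n$, and let $\cR=\cP$ on all other channels. The $\chi^2$ bound on total variation gives
\[
\Delta\le\tfrac12\sqrt{(1+4y^2)^n-1}\le\tfrac12\sqrt{e^{1/400}-1}<1/36,
\]
so condition (a) holds. However, $\delta_n(B_0)=0$, while $d(\cR[B_0],\cP[B_0])=1/(40\sqrt n)$.

\emph{The threshold.} The rotated Petz assignments with a nonzero parameter~\cite{Wilde} satisfy (ii)--(iv) exactly and differ from $\cP$~\cite[Proposition~1]{SLB}. Like every assignment, they have $\eps_1\le1$. They would therefore be counterexamples to a non-strict version of (b).

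\subsection*{Proof of Proposition~\ref{prop:finite}}

We first derive an approximate form of affinity. For $\Phi_0,\Phi_1\in\Ch(\alpha,\beta)$ and $0<t<1$, the controlled-swap circuit of Ref.~\cite[Supplemental Material, Step~1]{SLB} reads
\[
(1-t)\Phi_0+t\Phi_1=(\id\otimes\Tr)\circ\Ad_{U'}\circ(\Phi_0\otimes\Phi_1\otimes\id)\circ\Ad_U\circ(\id\otimes\mathcal S_{\alpha\otimes\kappa}).
\]
Here $\mathcal S_\rho$ prepares $\rho$, the control qubit has the state $\kappa=\operatorname{diag}(1-t,t)$, and $U,U'$ swap the other two wires when the control is $|1\rangle$. All intermediate reference states are full-rank products.

Every assignment exchanges preparation and trace exactly, because these are the only channels with their reference transitions. Reversing the circuit layer by layer uses (ii) four times, (iii) four times and (iv) five times, including three uses for identity wires. The result is the same circuit built from $\cR[\Phi_0]$ and $\cR[\Phi_1]$. Provided the systems in the circuit have dimension at most $N$, we conclude that
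\begin{equation}\label{eq:affine}
d\bigl(\cR[(1-t)\Phi_0+t\Phi_1],(1-t)\cR[\Phi_0]+t\cR[\Phi_1]\bigr)\le13\eps .
\end{equation}

Suppose that the proposition fails, and let $\cR_N$ be a counterexample for each sufficiently large $N$. Every set of channels with a fixed reference transition is compact. We can therefore define $\cR_*[\Xi]=\lim_N\cR_N[\Xi]$ for all $\Xi$, with the limit taken along a free ultrafilter. The bounds on (ii)--(iv) pass to this limit. Involutivity requires an argument, since the channel to which $\cR_N$ is applied the second time depends on $N$.

Fix $\Xi$, and write $\Xi_N=\cR_N[\Xi]$ and $\Xi_*=\cR_*[\Xi]$. Let $\Lambda$ be the constant channel with the same reference transition as $\Xi_*$. Since $J(\Lambda)$ has full rank, for any fixed $t\in(0,1)$ the map
\[
\Lambda_N=\Lambda+\frac{1-t}{t}(\Xi_N-\Xi_*)
\]
is a channel with that transition, for a set of $N$ belonging to the ultrafilter. Apply \eqref{eq:affine} to both sides of
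\[
(1-t)\Xi_N+t\Lambda=(1-t)\Xi_*+t\Lambda_N .
\]
As $d$ is induced by a norm, this gives $(1-t)\,d(\cR_N[\Xi_N],\cR_N[\Xi_*])\le26\eps+t$. We also have $d(\cR_N[\Xi_N],\Xi)\le\eps$. Taking the limit in $N$, and then letting $t\to0$, yields
\[
d(\cR_*[\cR_*[\Xi]],\Xi)\le27\eps<1/2 .
\]
Thus $\cR_*$ satisfies condition (a), and Theorem~\ref{thm:main} gives $d(\cR_*[\Phi],\cP[\Phi])\le2\eps/(1-3\eps)$. This contradicts the choice of the assignments $\cR_N$.

\section*{Comparison with previous work}

The requirements (i)--(iv) are those of Ref.~\cite{PB}. Their exact solution on full matrix algebras, the classification without involutivity, and the controlled-swap circuit are due to Ref.~\cite{SLB}, and we use them as stated above. Exact uniqueness for direct sums is due to Ref.~\cite{OU}. Step~6 is included because involutivity of $\cR_\infty$ is at that point known only on full matrix algebras. Related exact constraints on probabilistic theories are derived in Ref.~\cite{Surace}. To our knowledge, the passage from approximate to exact consistency has not been treated before.

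Steps~1--4 use only that the class of systems is closed under tensor products. They apply, for instance, when only classical systems are admitted. In that setting, Bayes' rule is the only assignment satisfying (ii)--(iv)~\cite[Supplemental Material, S5.11]{OU}. Proposition~\ref{prop:noinv} therefore also gives the bounds \eqref{eq:avg}--\eqref{eq:local} for the classical Bayes' rule, with no assumption of involutivity.

The idea of correcting an approximate homomorphism through its values on large multiples goes back to Hyers~\cite{Hyers}. Dimension-independent stability theorems are known for representations of amenable groups~\cite{Kazhdan} and for the algebras arising from almost idempotent channels~\cite{Kitaev}. The application of the de Finetti theorem to channels through their Choi states is due to Ref.~\cite{FSS}, and the leave-one-out test in Lemma~\ref{lem:one} is in the spirit of Stein's method~\cite{Stein}. The additional point here is that approximate factorisation forces the de Finetti measure to have a dominant atom. This controls the entire state on every number of copies, with no dimensional factor.

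Finally, Theorem~\ref{thm:main} is distinct from approximate recoverability~\cite{Wilde,JRSWW}. Those results bound how well a given reverse channel restores a state when little relative entropy is lost. Here the forward channel may be arbitrarily noisy, and the bound concerns the rule by which its reverse is chosen.

\end{document}
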